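\documentclass[11pt,english]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textit{\roman*.)},ref=\textit{\roman*.)}}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\Hilb}{\mathcal H}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie g}
\newcommand{\h}{\lie h}
\newcommand{\n}{\lie n}
\newcommand{\su}{\lie{su}}
\newcommand{\sll}{\lie{sl}}
\newcommand{\I}{\mathrm i}
\newcommand{\D}{\mathrm d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

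\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{corollaryNN}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{The Lie algebras that satisfy the real Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all finite-dimensional real Lie algebras $\g$ for which the real Nullstellensatz holds, i.e., for which every real ideal of the universal enveloping $^*$-algebra is an intersection of kernels of irreducible integrable $^*$-representations. This is the case if and only if the Levi factor of $\g$ is $\sll_2(\RR)^k$ with $k\ge 0$, or it is $\sll_2(\RR)^k\oplus\su(2)$ and the radical contains no $\su(2)$-module of positive integer spin. In particular, the real Nullstellensatz of Schmitt and Sch\"otz extends from nilpotent to all solvable Lie algebras, whereas it fails for $\sll_2(\CC)$, for $\lie{so}(4)$, and for the Lie algebra of Euclidean motions of $\RR^3$. The positive part is proven by carrying out Mackey's reduction over formally real fields and specializing at real points. The negative part comes from quantization conditions that sums of hermitian squares do not detect.
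\end{abstract}

\tableofcontents

\section{Introduction}

We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. Lie algebras have finite dimension, associative algebras have a unit, and ideals are two-sided.

A \emph{$^*$-algebra} is a complex associative algebra $\A$ with an antilinear involution that reverses products. An ideal $I$ of $\A$ is \emph{real} if $\sum_{j=1}^k a_j^*a_j\in I$ implies $a_1,\dots,a_k\in I$, and $\A$ is \emph{formally real} if $\{0\}$ is real. Real ideals are stable under the involution. A \emph{$^*$-representation} is an action of $\A$ on a pre-Hilbert space in which $a^*$ is formally adjoint to $a$. Its kernel is a real ideal, and a real Nullstellensatz asserts that, conversely, all real ideals are intersections of such kernels. Theorems of this kind are known, for instance,
\begin{itemize}
\item for finitely generated commutative $^*$-algebras, by the theorem of Dubois and Risler, see \cite[Thm.~4.1.4]{BCR};
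\item for matrix polynomials, by work of Cimpri\v c \cite{CimMat};
\item for enveloping $^*$-algebras of nilpotent Lie algebras, by a recent theorem of Schmitt and Sch\"otz \cite[Thm.~7]{SS}, who had treated the $2$-step case in \cite{SS2}.
\end{itemize}
For arbitrary finitely generated $^*$-algebras the assertion is false \cite{CHMN}. In \cite{SS} the $^*$-representations are irreducible and \emph{integrable}, i.e., obtained by differentiating unitary group representations. We are not aware of an earlier result of this type for a class of non-nilpotent Lie algebras.

Here we decide the question for every real Lie algebra. Recall that the irreducible complex $\su(2)$-module of dimension $2j+1$ is said to have \emph{spin} $j$. We call a real Lie algebra with Levi factor $\lie s$ and radical $\lie r$ \emph{tame} if, for some $k\in\NN_0$,
\begin{itemize}
\item $\lie s\cong\sll_2(\RR)^k$, or
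\item $\lie s\cong\sll_2(\RR)^k\oplus\su(2)$, and none of the spins $1,2,3,\dots$ occurs in the $\su(2)$-module $\lie r_\CC$.
\end{itemize}
The first case includes all solvable Lie algebras, whether or not they are algebraic or their groups are of type~I, and also the Poincar\'e algebra in $2+1$ dimensions. The second case includes $\lie u(2)$ and $\su(2)\ltimes\CC^2$, but not $\su(2)\ltimes\RR^3$. Our main Theorem~\ref{thm:main} says that the real Nullstellensatz holds exactly for the tame Lie algebras. It has the following consequence:

\begin{corollaryNN}
Let $\g$ be a real Lie algebra. If $\g$ is tame, for example solvable, then the following are equivalent for every enveloping $^*$-algebra $\A$ of $\g$:
\begin{enumerate}
\item $\A$ is formally real.
\item $\A$ has a faithful $^*$-representation.
\item $\A$ has a faithful integrable $^*$-representation.
\end{enumerate}
If $\g$ is not tame, then some formally real enveloping $^*$-algebra of $\g$ has no faithful integrable $^*$-representation.
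\end{corollaryNN}

Giving up integrability does not lead to a theorem for all Lie algebras either: Example~\ref{ex:norep} is a nonzero formally real enveloping $^*$-algebra without any nonzero $^*$-representation. We do not classify the Lie algebras for which just the first two conditions are equivalent.

From \cite{SS} we take the reduction to real prime ideals, and the idea of localizing at the center and applying commutative real algebraic geometry there. In the nilpotent case this localization is a Weyl algebra over a field. No such description exists in general. Instead we use the reduction along abelian and Heisenberg ideals that goes back to Mackey \cite{Mackey} and is familiar from the theory of primitive ideals and of unitary duals, see Dixmier \cite[Chs.~4 and 5]{Dix} and Duflo \cite{Duflo}. Kernels of unitary representations of nilpotent and solvable groups have been studied in, e.g., \cite{DixNil,DixSolv,Ped}. What has to be added is that the reduction, performed at the generic point, preserves formal reality, and that it can be reversed at sufficiently many real points. Formal reality of a noncommutative algebra can be lost under extension of scalars (compare \cite{CimInv}), so we only use fields that arise inside localizations of the given algebra.

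For the converse we construct three kinds of real ideals. For compact Lie algebras they are hypersurfaces that miss all dominant weights. For noncompact simple Lie algebras they are annihilators of nonunitary principal series, and unitary representations are excluded by a variant of Vogan's lowest $K$-type argument \cite{Vogan}. For integer spin in the radical they generalize a magnetic monopole that violates Dirac's quantization condition \cite{Dirac}.

Section~\ref{sec:main} fixes notation and states the main theorem, and Section~\ref{sec:ind} describes kernels of induced representations. Sections~\ref{sec:fields} and \ref{sec:reduction} prepare the positive part. The counterexamples occupy Sections~\ref{sec:semisimple} and \ref{sec:spin}. The proof is assembled in Section~\ref{sec:proof}, and Section~\ref{sec:realuniv} shows that the classification is the same for the universal enveloping algebra over $\RR$.

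\section{Unitary representations and the real Nullstellensatz}\label{sec:main}

For a real Lie algebra $\g$, let $\U(\g)$ be the universal enveloping algebra of $\g_\CC$, with the involution given by $x^*=-x$ for $x\in\g$ and with its usual filtration $\U_d(\g)$. It is Noetherian. Its quotients by $^*$-ideals are the \emph{enveloping $^*$-algebras} of $\g$. In the language of \cite{SS} these belong to the Lie $^*$-algebra $\g_\CC$.

A strongly continuous unitary representation $\pi$ of a Lie group with Lie algebra $\g$ yields a $^*$-representation $\D\pi$ of $\U(\g)$ on the space $\Hilb_\pi^\infty$ of smooth vectors. By a \emph{unitary representation of $\g$} we mean one of the connected and simply connected group. The corresponding $\D\pi$ are the integrable $^*$-representations, and $\D\pi$ is irreducible if and only if $\pi$ is, see \cite[Ch.~10]{Schm}.

\begin{definition}[{\cite[Def.~4]{SS}}]
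The real Nullstellensatz holds for $\g$ if every real ideal of $\U(\g)$ is the intersection of the ideals $\ker\D\pi$ for some set of irreducible unitary representations $\pi$ of $\g$. The empty intersection is $\U(\g)$.
\end{definition}

The following standard facts show, among other things, that irreducibility can be omitted here.

\begin{lemma}\label{lem:kernels}
Let $\pi$ be a unitary representation of a connected Lie group $G$.
\begin{enumerate}
\item\label{it:dense} If $\D\pi(u)$ vanishes on a norm-dense subspace of $\Hilb_\pi^\infty$, then $u\in\ker\D\pi$. In particular, the restriction of $\pi$ to a Lie subgroup with Lie algebra $\h$ has kernel $\U(\h)\cap\ker\D\pi$.
\item\label{it:support} $\ker\D\pi$ is the intersection of the ideals $\ker\D\rho$, where $\rho$ runs through the irreducible representations weakly contained in $\pi$.
\item\label{it:prime} If $\pi$ is irreducible, then $\ker\D\pi$ is prime and $\U(\g)/\ker\D\pi$ has center $\CC$.
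\end{enumerate}
\end{lemma}
\begin{proof}
In part~\ref{it:dense}, taking adjoints gives $\D\pi(u^*)=0$, hence $\D\pi(u)=0$. Consequently $u\in\ker\D\pi$ if and only if $\pi(u*f)=\D\pi(u)\pi(f)$ vanishes for all $f\in C_c^\infty(G)$. This gives part~\ref{it:support}, because a closed ideal of $C^*(G)$ is an intersection of primitive ideals.

Let $\pi$ be irreducible. If an ideal $J$ is not contained in $\ker\D\pi$, then $\D\pi(J)\Hilb_\pi^\infty$ spans a nonzero $G$-invariant, hence dense, subspace. So $\ker\D\pi$ is prime by part~\ref{it:dense}. If $u$ is central modulo $\ker\D\pi$, then the closure of $\D\pi(u)$ commutes with $\pi(G)$ and is scalar by Schur's lemma.
\end{proof}

\begin{theorem}\label{thm:main}
The real Nullstellensatz holds for a finite-dimensional real Lie algebra $\g$ if and only if $\g$ is tame.
\end{theorem}

We outline the proof for tame $\g$. The statement is extended to Lie algebras over formally real fields and proven by induction on the dimension. A noncentral abelian ideal lets us pass to the stabilizer of a generic point, and a Heisenberg ideal can be split off as a Weyl algebra. If neither exists, then $\g$ is reductive. Tameness is used twice. It makes the connected stabilizers simply connected, so that all unitary representations of their Lie algebras can be induced. And it ensures that in the reductive case at most one Casimir element is restricted to discrete values.

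\section{Induced ideals}\label{sec:ind}

Let $\h$ be a subalgebra of $\g$. We write $\vartheta$ for the automorphism of $\U(\h)$ given by
\begin{equation}\label{eq:theta}
\vartheta(x)=x+\tfrac12\tr(\ad_{\g/\h}x)\qquad\text{for }x\in\h .
\end{equation}
Choose $y_1,\dots,y_r\in\g$ that form a basis modulo $\h$. By the Poincar\'e--Birkhoff--Witt theorem, every $u\in\U(\g)$ has a unique expansion
\begin{equation}\label{eq:expansion}
u=\sum_{\alpha\in\NN_0^r}\vartheta(u_\alpha)\,y^\alpha,\qquad u_\alpha\in\U(\h),\quad y^\alpha=y_1^{\alpha_1}\cdots y_r^{\alpha_r}.
\end{equation}
For an ideal $J$ of $\U(\h)$, we have $u\in\vartheta(J)\,\U(\g)$ if and only if all $u_\alpha$ lie in $J$. The \emph{induced ideal} $\Ind_\h^\g J$ is the largest $\ad\g$-invariant subspace of $\vartheta(J)\,\U(\g)$, compare \cite[Ch.~5]{Dix}. The first part of the next proposition is well known.

\begin{proposition}\label{prop:ind}
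Let $H$ be a closed subgroup of a connected Lie group $G$.
\begin{enumerate}
\item\label{it:global} If $\sigma$ is a unitary representation of $H$ and $\pi$ is the unitarily induced representation of $G$, then $\ker\D\pi=\Ind_\h^\g\ker\D\sigma$.
\item\label{it:local} If $\sigma$ is any unitary representation of $\h$, then $\Ind_\h^\g\ker\D\sigma$ is a real ideal.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $J=\ker\D\sigma$ and $s(t)=\exp(t_1y_1)\cdots\exp(t_ry_r)$. For a small ball $\Omega$ around $0\in\RR^r$, the map $(h,t)\mapsto hs(t)$ is a diffeomorphism of $H\times\Omega$ onto an open subset of $G$.

Part~\ref{it:global}: The smooth functions $\phi\colon G\to\Hilb_\sigma$ with compact support modulo $H$ and
\begin{equation}\label{eq:equivariant}
\phi(hg)=|\det\Ad_{\g/\h}h|^{-1/2}\,\sigma(h)\phi(g)\qquad\text{for }h\in H,\ g\in G
\end{equation}
form a dense $G$-invariant space of smooth vectors of $\pi$. They take values in $\Hilb_\sigma^\infty$, and $\U(\g)$ acts on them by left-invariant differential operators. From \eqref{eq:expansion} and \eqref{eq:equivariant} we get
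\[
(u\phi)(1)=\sum_\alpha\D\sigma(u_\alpha)\,(y^\alpha\phi)(1),\qquad (y^\alpha\phi)(1)=\partial^\alpha(\phi\circ s)(0).
\]
Every element of $C_c^\infty(\Omega)\otimes\Hilb_\sigma^\infty$ occurs as $\phi\circ s$. So $(u\phi)(1)=0$ for all $\phi$ if and only if $u\in\vartheta(J)\,\U(\g)$. By translation, $(u\phi)(g)=0$ for all $\phi$ if and only if $\Ad_gu\in\vartheta(J)\,\U(\g)$. Now apply Lemma~\ref{lem:kernels}.

Part~\ref{it:local}: We may assume that $H$ is connected. Let $\tilde H$ be its universal cover. The left-invariant vector fields of $G$ lift to $\tilde H\times\Omega$, and they act on the smooth $\Hilb_\sigma$-valued functions that fulfill \eqref{eq:equivariant} for $h\in\tilde H$ and have compact support in the variable $t$. The pointwise inner product of two such functions is a compactly supported density on the open subset $\Omega$ of $H\backslash G$, on which $\g$ acts by Lie derivatives. Integration over $\Omega$ therefore turns this action into a $^*$-representation. The computation above is local. It shows that the kernel contains $\Ind_\h^\g J$ and is contained in $\vartheta(J)\,\U(\g)$. As the kernel is $\ad\g$-invariant, it equals $\Ind_\h^\g J$.
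\end{proof}

\section{Tame Lie algebras over formally real fields}\label{sec:fields}

In this and the next section, $F$ is a formally real field containing $\RR$. For a Lie algebra $\g$ over $F$, let $\U(\g)$ be the universal enveloping algebra of $F(\I)\otimes_F\g$ over $F(\I)$. It is a Noetherian $^*$-algebra in which the elements of $F$ are hermitian and those of $\g$ antihermitian. Formulas \eqref{eq:theta} and \eqref{eq:expansion} keep their meaning.

\begin{definition}
A Lie algebra over $F$ with radical $\lie r$ is tame if its Levi factor is isomorphic to $\sll_2(F)^k$, or to $\sll_2(F)^k\oplus\lie k$ with $\lie k=F\otimes_\RR\su(2)$, and if in the second case $F(\I)\otimes_F\lie r$ has no irreducible $\lie k$-submodule of odd dimension greater than $1$.
\end{definition}

\begin{lemma}\label{lem:tame}
Tameness passes to quotients, to subalgebras, and to scalar extensions by formally real fields.
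\end{lemma}
\begin{proof}
Only the case of a subalgebra $\h\subseteq\g$ needs an argument. By Malcev's theorem, a Levi factor $\lie s'$ of $\h$ lies in a Levi factor $\lie s$ of $\g$. The simple ideals of $\lie s$ have dimension $3$, so each simple ideal of $\lie s'$ projects to each of them either trivially or isomorphically. Moreover, $\lie k\not\cong\sll_2(F)$, because the Killing form of $\lie k$ is anisotropic over the formally real field $F$. Hence every simple ideal of $\lie s'$ is isomorphic to $\sll_2(F)$ or equal to $\lie k$. If $\lie k\subseteq\lie s'$, then the radical of $\h$ embeds into the $\lie k$-module $\g/\lie k$, which is the sum of $\lie r$ and a trivial module.
\end{proof}

\begin{lemma}\label{lem:simplyconnected}
Let $G$ be the simply connected group of a tame real Lie algebra $\g$, let $V$ be an abelian ideal of $\g$, and $\xi\in V^*$. Then the identity component $H$ of the stabilizer of $\xi$ in $G$ is simply connected.
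\end{lemma}
\begin{proof}
By the Cartan--Iwasawa--Malcev theorem, $H$ is homotopy equivalent to a connected maximal compact subgroup $L$, and $L$ lies in a maximal compact subgroup $K$ of $G$. Simply connected solvable groups and the universal cover of $\mathrm{SL}_2(\RR)$ have no nontrivial compact subgroups. So $K$ is trivial, or it is the factor $\mathrm{SU}(2)$ of a Levi subgroup. It remains to exclude that $L$ is a circle in $\mathrm{SU}(2)$. Only spin $0$ and half-odd spins occur in $V_\CC^*$, and the latter have no zero weight. Thus $\xi$, being fixed by a circle, would be fixed by $K$, contrary to the maximality of $L$.
\end{proof}

A \emph{specialization} of $F$ is a morphism of $\RR$-algebras $\varphi\colon Z\to\RR$ defined on a finitely generated subalgebra $Z$ of $F$. We say that a statement holds for \emph{all large} $\varphi$ if it holds whenever $Z$ contains a suitable finite subset of $F$. It holds for \emph{arbitrarily large} $\varphi$ if every finite subset of $F$ lies in the domain of some $\varphi$ for which it holds. The Artin--Lang theorem \cite[Sec.~4.1]{BCR} provides specializations:
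\begin{equation}\label{eq:AL}
\begin{gathered}
\text{If $Z\subseteq F$ is finitely generated and $f\in Z$ is positive in some ordering of $F$,}\\
\text{then there is $\varphi\colon Z\to\RR$ with $\varphi(f)>0$.}
\end{gathered}
\end{equation}

Fix a basis of $\g$. For large $\varphi$, applying $\varphi$ to the structure constants gives a real Lie algebra $\g^\varphi$. Applying its $\CC$-linear extension to the coefficients of $u\in\U(\g)$ gives $u^\varphi\in\U(\g^\varphi)$. Subspaces and linear maps are specialized in the same way. Finitely many algebraic identities remain true for all large $\varphi$. Finitely many nonzero scalars remain nonzero, since we can require their inverses to lie in $Z$. In particular, ranks and kernels of given linear maps are preserved, and the choice of basis is irrelevant. If $\g$ is tame, then so is $\g^\varphi$ for all large $\varphi$: use a basis adapted to the Levi decomposition, and note that the condition on the radical is expressed by a polynomial equation with integer coefficients for the Casimir operator of $\lie k$.

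\begin{definition}
An ideal $I$ of $\U(\g)$ is realizable if the following holds for every finite set $S\subseteq I$ and every $a\in\U(\g)\setminus I$: For arbitrarily large $\varphi$ there is a unitary representation $\pi$ of $\g^\varphi$ with $S^\varphi\subseteq\ker\D\pi$ and $a^\varphi\notin\ker\D\pi$.
\end{definition}

Intersections of realizable ideals are realizable. If $F'\supseteq F$ is formally real and $I'$ is a realizable ideal of $\U(F'\otimes_F\g)$, then $I'\cap\U(\g)$ is realizable, as one sees by restricting specializations to finitely generated subalgebras of $F$.

\section{Reduction of real prime ideals}\label{sec:reduction}

Throughout this section we make the following assumptions: $\g$ is a tame Lie algebra over $F$, and $I$ is a real prime ideal of $\U(\g)$ such that $\g\cap I=\{0\}$ and such that $\A\coloneqq\U(\g)/I$ has center $F(\I)$. Moreover, all real ideals are realizable for all tame Lie algebras of dimension less than $\dim_F\g$, over all formally real fields containing $\RR$.

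We treat $\g$ as a subspace of $\A$. The center of $\g$ then lies in $\I F$. So it is either zero or spanned by an element $z$ with $z-\I\in I$.

\begin{proposition}\label{prop:abelian}
If $\g$ has a noncentral abelian ideal $V$, then $I$ is realizable.
\end{proposition}

We need two lemmas. For $v\in V$ put $\xi(v)\coloneqq-\I v\in\A$, and let $\mathcal S$ be the $F$-subalgebra generated by $\xi(V)$. It is commutative, consists of hermitian elements, and is stable under $\ad\g$.

\begin{lemma}\label{lem:ore}
$\mathcal S\setminus\{0\}$ is an Ore set of non-zero-divisors in $\A$. The localization $\A'$ is a formally real $^*$-algebra. In particular, the field of fractions $F'\subseteq\A'$ of $\mathcal S$ is formally real.
\end{lemma}
\begin{proof}
Let $s\in\mathcal S$. From $[s,\g]\subseteq\mathcal S$ it follows that $\ad s$ is locally nilpotent on $\A$. Hence for every $b\in\A$ there is $n$ with $s^nb\in\A s$. Together with its adjoint, this is the Ore condition. If $sa=0$, then we obtain $s^nba=0$. In a formally real $^*$-algebra, $s^{2m}c=0$ implies $(s^mc)^*(s^mc)=0$ and thus $s^mc=0$. Therefore $sba=0$ for all $b$, and $s=0$ or $a=0$ because $\A$ is prime. The involution extends to $\A'$, and formal reality follows by writing finitely many elements as $a_js^{-1}$ with a common denominator.
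\end{proof}

Let $\g'\coloneqq F'\otimes_F\g$ with the $F'$-bilinear bracket. Extend $\xi$ to an $F'$-linear form on $F'\otimes_FV$ and consider its stabilizer
\[
\h\coloneqq\{\,X\in\g'\mid\xi([X,v])=0\text{ for all }v\in V\,\}.
\]
This is a proper subalgebra, because $[\g,V]\neq\{0\}$ and $\xi$ is injective on $V$. Choose $y_1,\dots,y_r\in\g$ that form a basis of $\g'$ modulo $\h$, and expand elements of $\U(\g)\subseteq\U(\g')$ as in \eqref{eq:expansion}.

\begin{lemma}\label{lem:stabilizer}
There is a real ideal $J$ of $\U(\h)$ such that $u\in\U(\g)$ lies in $I$ if and only if all $u_\alpha$ lie in $J$.
\end{lemma}
\begin{proof}
Define $\mu\colon\U(\g')=F'\otimes_F\U(\g)\to\A'$ by $\mu(f\otimes u)=f\cdot(u+I)$, and let $\mathcal C$ be the centralizer of $F'$ in $\A'$. For $X\in\g'$, the commutator with $\mu(X)$ is an $F$-linear derivation of $F'$ that sends $\xi(v)$ to $\xi([X,v])$. Thus $X\in\h$ if and only if $\mu(X)\in\mathcal C$. It follows that
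\begin{equation}\label{eq:mult}
\mu(bu)=\mu(b)\,\mu(u)\qquad\text{for all }b\in\U(\h),\ u\in\U(\g').
\end{equation}

We show that the algebra morphism $\mu\circ\vartheta\colon\U(\h)\to\mathcal C$ respects the involutions. Let $X=\sum_jf_j\otimes x_j\in\h$, where the $x_j$ are a basis of $\g$, and define the $F'$-linear map
\[
T\colon\g'\to\g',\qquad T(Y)=\sum\nolimits_j[\mu(Y),f_j]\otimes x_j .
\]
It vanishes on $\h$. For $y\in\g$ we have $\mu\bigl(T(y)+[y,X]\bigr)=[y,\mu(X)]\in\mathcal C$, because $\ad y$ preserves $F'$ and hence $\mathcal C$. So $T(y)\equiv[X,y]$ modulo $\h$, and therefore
\[
\tr(\ad_{\g'/\h}X)=\tr T=\sum\nolimits_j[x_j,f_j].
\]
On the other hand, $\mu(X)^*=-\sum_jx_jf_j=-\mu(X)-\sum_j[x_j,f_j]$. Hence $\mu(\vartheta(X))$ is antihermitian, as required. By Lemma~\ref{lem:ore}, $J\coloneqq\ker(\mu\circ\vartheta)$ is real.

By \eqref{eq:mult}, $\mu(u)=\sum_\alpha\mu(\vartheta(u_\alpha))\,y^\alpha$. It remains to show that the $y^\alpha\in\A'$ are left linearly independent over $\mathcal C$. Suppose that $\sum_\alpha c_\alpha y^\alpha=0$ is a nontrivial relation of minimal degree $n$; then $n\geq1$. Its commutator with $f\in F'$ is a relation of smaller degree, in which $y^\beta$ with $|\beta|=n-1$ has the coefficient
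\[
\sum\nolimits_j(\beta_j+1)\,c_{\beta+\epsilon_j}\,[y_j,f],
\]
where $\epsilon_j$ is the $j$-th unit vector. So these sums vanish for all $f$. The derivations $[y_j,\,\cdot\,]$ of $F'$ are linearly independent over $F'$ by the choice of the $y_j$. Hence some matrix $([y_j,f_l])_{j,l=1}^r$ is invertible, and $c_\alpha=0$ for all $|\alpha|=n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:abelian}]
Let $S\subseteq I$ be finite and $a\notin I$. We enlarge $S$ so that it spans some $I\cap\U_d(\g)$, which is $\ad\g$-invariant. By Lemma~\ref{lem:stabilizer}, all $u_\alpha$ with $u\in S$ lie in $J$, and some $a_\beta$ does not. The ideal $J$ is realizable, since $\h$ is tame and of smaller dimension. So for arbitrarily large specializations $\varphi$ of $F'$ there is a unitary representation $\sigma$ of $\h^\varphi$ that annihilates all these $u_\alpha^\varphi$, but not $a_\beta^\varphi$.

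For all large $\varphi$, the Lie algebra $\g^\varphi$ is tame, $\h^\varphi$ is the stabilizer of the linear form $\xi^\varphi$ on the abelian ideal $V^\varphi$, the span of $S^\varphi$ is $\ad\g^\varphi$-invariant, and the expansions \eqref{eq:expansion} of $a$ and of the elements of $S$ specialize. By Lemma~\ref{lem:simplyconnected}, $\sigma$ is then a representation of a closed subgroup of the simply connected group of $\g^\varphi$. By Proposition~\ref{prop:ind}, the induced representation annihilates $S^\varphi$ but not $a^\varphi$.
\end{proof}

Let $\W_r$ be the Weyl $^*$-algebra over $\CC$, with hermitian generators $p_j,q_j$ and $[p_j,q_j]=-\I$. Its Schr\"odinger representation on the Schwartz space is faithful. For every $^*$-algebra $\B$, the ideals of $\B\otimes_\CC\W_r$ are of the form $J\otimes_\CC\W_r$ with $J$ an ideal of $\B$, see \cite[Prop.~19]{SS} or \cite[Lemma~4.5.1]{Dix}.

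\begin{proposition}\label{prop:heisenberg}
If $\g$ has center $Fz$ and an ideal $\n$ that is a Heisenberg algebra of dimension $2r+1\geq3$ with center $Fz$, then $I$ is realizable.
\end{proposition}
\begin{proof}
Write $\n=\lie w\oplus Fz$ and $\lie l\coloneqq\{\,x\in\g\mid[x,\lie w]\subseteq\lie w\,\}$. The bracket is a nondegenerate form on $\lie w$, so $\g=\lie l\oplus\lie w$, and $\lie l$ is a proper subalgebra containing $z$. A symplectic basis identifies $\lie w$ with the $F$-span of the $\I p_j,\I q_j$ in $F(\I)\otimes_\CC\W_r$. For $x\in\lie l$, let $\omega(x)$ be the symmetrized homogeneous quadratic element of this algebra with $[\omega(x),w]=[x,w]$ for all $w\in\lie w$. Then $\omega$ is a Lie algebra morphism with antihermitian values. The assignments $x\mapsto x\otimes1+\omega(x)$ for $x\in\lie l$ and $w\mapsto w$ for $w\in\lie w$ define a $^*$-isomorphism
\[
\Delta\colon\U(\g)/(z-\I)\to\bigl(\U(\lie l)/(z-\I)\bigr)\otimes_\CC\W_r ,
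\]
whose inverse sends $x\otimes1$ to $x-\omega(x)$. Fix a basis $(b_\alpha)$ of $\W_r$ and write $\Delta(u)=\sum_\alpha u_\alpha\otimes b_\alpha$ with representatives $u_\alpha\in\U(\lie l)$. There is an ideal $J\ni z-\I$ of $\U(\lie l)$ such that $u\in I$ if and only if all $u_\alpha$ lie in $J$. It is real because $\U(\lie l)/J$ embeds into $\A$, and hence it is realizable.

Let $S\subseteq I$ be finite and $a\notin I$. For arbitrarily large $\varphi$ there is a unitary representation $\sigma$ of $\lie l^\varphi$ that annihilates $z-\I$ and all $u_\alpha^\varphi$ with $u\in S$, but not all $a_\alpha^\varphi$. The Schr\"odinger and metaplectic representations combine to a unitary representation of $\lie{sp}_{2r}(\RR)\ltimes\n^\varphi$, see \cite[Ch.~4]{Folland}. Pull it back to $\lie l^\varphi\ltimes\n^\varphi$ and take the tensor product with $\sigma$. The element $(z,-z)$ acts trivially, so we obtain a unitary representation $\pi$ of the quotient $\g^\varphi$. On the tensor product of $\Hilb_\sigma^\infty$ with the Schwartz space, $\D\pi(u^\varphi)=\sum_\alpha\D\sigma(u_\alpha^\varphi)\otimes b_\alpha$ for $u\in S\cup\{a\}$. So $\pi$ annihilates $S^\varphi$ by Lemma~\ref{lem:kernels}, and it does not annihilate $a^\varphi$.
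\end{proof}

For the reductive case we have to know what formal reality says about the Casimir element of $\su(2)$.

\begin{lemma}\label{lem:su2}
Let $\B\neq\{0\}$ be a formally real quotient of $\U(F\otimes_\RR\su(2))$. Let $(e,h,f)$ be an $\sll_2$-triple in $\su(2)_\CC$ with $e^*=f$ and $h^*=h$, and assume that $h^2+2ef+2fe=c\in F$ in $\B$.
\begin{enumerate}
\item\label{it:finite} If $e^n\neq0$ and $e^{n+1}=0$ in $\B$ for some $n\in\NN_0$, then $c=n(n+2)$.
\item\label{it:infinite} If $e$ is not nilpotent in $\B$, and $Z\subseteq F$ is finitely generated with $c\in Z$, then for all sufficiently large $n\in\NN$ there is $\varphi\colon Z\to\RR$ with $\varphi(c)=n(n+2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~\ref{it:finite}: From $0=[f,e^{n+1}]=-(n+1)(h-n)e^n$ we get $ce^n=(h^2+2h+4fe)e^n=n(n+2)e^n$.

Part~\ref{it:infinite}: Write $a\preceq b$ if $b-a$ is a sum of hermitian squares. This is a partial order by formal reality. The adjoint action of $\su(2)$ is locally finite over $\CC$ and integrates to an action of $\mathrm{SU}(2)$ on $\B$ by $^*$-automorphisms. Let $\tau\colon\B\to\B$ be the average. It annihilates $[\su(2),\B]$, so $\tau(ab)=\tau(ba)$. By Carath\'eodory's theorem, $\tau(a)$ is a finite convex combination of conjugates of $a$. So $\tau$ preserves $\preceq$, and $\tau(b^*b)=0$ implies $b=0$.

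Suppose that $N-c$ is a sum of squares in $F$ for some $N\in\NN$. Then $h^2\preceq N$. The element $b=e^m$ fulfills $2mb=hb-bh$, and therefore
\[
4m^2\,\tau(b^*b)\preceq2\,\tau(b^*h^2b)+2\,\tau(bh^2b^*)\preceq4N\,\tau(b^*b).
\]
For $m^2>N$ this gives $e^m=0$, which was excluded. By Artin's theorem, for each $N$ there is thus an ordering of $F$ with $c>N$. By \eqref{eq:AL}, the set of all values $\varphi(c)$ with $\varphi\colon Z\to\RR$ is not bounded above. It is a semialgebraic subset of $\RR$ by the Tarski--Seidenberg theorem, so it contains a half-line $[N,\infty[$.
\end{proof}

\begin{proposition}\label{prop:reductive}
If $\g$ is reductive, then $I$ is realizable.
\end{proposition}
\begin{proof}
Write $\g=F\otimes_\RR(\lie s_1\oplus\dots\oplus\lie s_k)\oplus Fz$, where every $\lie s_j$ is $\sll_2(\RR)$, except that $\lie s_1$ may be $\su(2)$. If the center is zero, omit $z$ in the following. Choose $\sll_2$-triples $(e_j,h_j,f_j)$, inside $\lie s_j$ for the split factors and as in Lemma~\ref{lem:su2} for a compact one. The central hermitian element $C_j=h_j^2+2e_jf_j+2f_je_j$ is congruent modulo $I$ to some $c_j\in F$. Let $I_0\subseteq I$ be the ideal generated by $z-\I$ and all $C_j-c_j$.

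For $m\in\NN_0^k$, let $H_m$ be the complex $\ad(\lie s_1\oplus\dots\oplus\lie s_k)$-module generated by $e^m=\prod_je_j^{m_j}$. The well-known decomposition of $\U(\sll_2)$ over its center gives
\[
\U(\g)=I_0\oplus\bigoplus\nolimits_{m}F(\I)\otimes_\CC H_m .
\]
The summands indexed by $m$ are simple and pairwise non-isomorphic $\g$-modules. So an ideal containing $I_0$ is the sum of $I_0$ and of those summands whose generator $e^m$ it contains. The same holds for $\g^\varphi$, with $\varphi(c_j)$ in place of $c_j$. It therefore suffices to find, for each $d\in\NN$ and arbitrarily large $\varphi$, a unitary representation $\pi$ of $\g^\varphi$ with
\[
\D\pi(z)=\I,\qquad\D\pi(C_j)=\varphi(c_j),\qquad\text{and}\qquad\D\pi(e^m)=0\iff e^m\in I\quad\text{for }|m|\le d .
\]
The ideal generated by $e^m$ is $H_m\,\U(\g)$, and it is the product of the ideals generated by the $e_j^{m_j}$. As $I$ is prime, $e^m\in I$ if and only if some $e_j^{m_j}\in I$. So we can construct $\pi$ factor by factor, as a tensor product.

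If $\lie s_1=\su(2)$, then Lemma~\ref{lem:su2} provides $\varphi$ and $n$ such that the representation of dimension $n+1$ has the required properties; in its second case we take $n\geq d$. If there is no compact factor, take any $\varphi$ given by \eqref{eq:AL}. For a split factor, $e_j$ is antihermitian and not in $I$, so no power of $e_j$ lies in the real ideal $I$. For the same reason no power of $e_j$ vanishes in a nontrivial irreducible unitary representation of $\sll_2(\RR)$. Such representations of the simply connected group exist for every real Casimir value \cite{Puk}: the principal series gives all values $\le-1$, and the representations of lowest weight $\lambda>0$ give the values $\lambda(\lambda-2)$.
\end{proof}

\section{Real ideals of semisimple Lie algebras}\label{sec:semisimple}

From now on the ground field is $\RR$. We identify the associated graded algebra of $\U(\g)$ with the complex polynomials on $\g^*$ by sending $x\in\g$ to $\xi\mapsto\I\xi(x)$. The involution then becomes complex conjugation.

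\begin{theorem}\label{thm:semisimple}
Let $\g$ be compact semisimple of rank at least $2$, or noncompact simple and not isomorphic to $\sll_2(\RR)$. Then $\U(\g)$ has a proper real ideal that is annihilated by no nonzero unitary representation of $\g$.
\end{theorem}

By Lemma~\ref{lem:kernels} only irreducible representations have to be excluded.

\begin{proof}[Proof in the compact case]
As the rank is at least $2$, the unit sphere of $\g^*$ is not a single coadjoint orbit. Invariant polynomials separate the orbits of a compact group, so some real homogeneous invariant is not constant on the sphere. If its degree is odd, it changes sign. If its degree is even, this can be achieved by subtracting a multiple of a power of the Killing form. Then one of its irreducible real factors $q$ changes sign. This factor is homogeneous, and it is invariant because the group is connected and semisimple. By the sign changing criterion \cite[Thm.~4.5.1]{BCR}, the ideal $(q)$ is real.

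Let $Q\in\U(\g)$ be central and hermitian with symbol $q$, and let $s\in\RR$. The associated graded algebra of $\U(\g)/(Q-s)$ is the quotient of the polynomial algebra by $(q)$, which is nonzero and formally real. Comparing terms of top degree shows that $(Q-s)$ is a proper real ideal. There are only countably many irreducible unitary representations, so we can choose $s$ different from all values of $Q$ in them.
\end{proof}

\begin{example}\label{ex:norep}
Let $\A=\U(\g)/(Q-s)$ be as in this proof, say for $\g=\lie{so}(4)$. For an orthonormal basis $(x_j)$ of $\g$, the element $D=1+\sum_jx_j^*x_j$ is central and, by formal reality, not a zero divisor. Adjoining $t=D^{-1}$ gives a nonzero formally real enveloping $^*$-algebra of $\g\oplus\RR$. We claim that it has no nonzero $^*$-representation, integrable or not.

Both $t=tDt$ and $1-t=\sum_jx_j^*tx_j$ are sums of hermitian squares. In a nonzero $^*$-representation, $t$ thus extends to a bounded operator $T\neq0$ with $0\le T\le1$. Choose $\varepsilon>0$, a real continuous function $g$ vanishing on $[0,\varepsilon]$, and a vector $\psi$ in the domain with $g(T)\psi\neq0$. Polynomial approximation of $g$ shows that there is a nonzero positive functional $\omega$ on $\A$ with $\omega(a^*b)=\langle g(T)a\psi\,|\,g(T)b\psi\rangle$. With $\phi=g(T)Da\psi$ we get
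\[
\omega(a^*Da)=\langle T\phi\,|\,\phi\rangle\le\varepsilon^{-1}\|T\phi\|^2=\varepsilon^{-1}\omega(a^*a).
\]
So all $x_j$ are bounded in the GNS representation of $\omega$. It therefore integrates to a nonzero unitary representation that annihilates $Q-s$, which is impossible.
\end{example}

For the rest of this section, $\g=\lie k\oplus\lie p$ is a Cartan decomposition of a noncompact simple Lie algebra $\g\not\cong\sll_2(\RR)$. Let $\lie m\oplus\lie a\oplus\n$ be a minimal parabolic subalgebra and $W_{\lie a}$ the Weyl group of the restricted roots. Inner products come from the Killing form. We call a weight \emph{rational} if it lies in the $\QQ$-span of the roots of $\g_\CC$. Fix a regular $\nu\in\lie a^*$ with $-\nu\in W_{\lie a}\nu$; the half sum of the positive restricted roots is an example. If $\lie k$ has nontrivial center and $\dim\lie a\geq2$, then the restricted root system has type $C$ or $BC$, so $-1\in W_{\lie a}$. In this case we can and do require in addition that $\nu$ is not a multiple of a rational weight.

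For $\lambda\in\lie a^*$, let $I_\lambda$ be the annihilator of the spherical principal series of the adjoint group with parameter $\lambda$, normalized so that imaginary parameters give unitary representations. Its infinitesimal character is $\lambda+\rho_{\lie m}$, where $\rho_{\lie m}$ is the half sum of positive roots of $\lie m_\CC$.

\begin{proposition}\label{prop:principal}
For all $t\in\RR$ outside a countable set, $I_{t\nu}$ is a proper real ideal.
\end{proposition}
\begin{proof}
Put $\lambda=t\nu$. The principal series with parameters $\lambda$ and $-\lambda$ are in invariant sesquilinear duality, so $I_\lambda^*=I_{-\lambda}$. By Kostant's criterion \cite{Kostant}, both are irreducible if $\langle\lambda,\alpha\rangle/\langle\alpha,\alpha\rangle\notin\QQ$ for all restricted roots $\alpha$. They have the same spherical function because $-\lambda\in W_{\lie a}\lambda$, so they are then infinitesimally equivalent. Thus $\A\coloneqq\U(\g)/I_\lambda$ is a nonzero $^*$-algebra for all but countably many $t$.

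Let $Y$ be the complex flag variety of the type of $\lie m\oplus\lie a\oplus\n$. The principal series consists of sections of a line bundle on the real form of $Y$, and $\A$ is an algebra of global algebraic twisted differential operators on $Y$, see \cite{BB}. Principal symbols lie in the graded domain $R$ of regular functions on $T^*Y$. The symbols of order $n$ of the elements of $\U_n(\g)$ form the component $R'_n$ of the subalgebra $R'\subseteq R$ of polynomials pulled back by the moment map.

There is an $\sll_2$-triple $(e,h,f)$ with $h\in\lie a$ and $\alpha(h)=2$ for all simple restricted roots. Indeed, choose triples $(e_\alpha,\alpha^\vee,f_\alpha)$ for these roots, write $h=\sum r_\alpha\alpha^\vee$, and put $e=\sum e_\alpha$ and $f=\sum r_\alpha f_\alpha$. The moment map of $T^*Y$ is therefore the Jacobson--Morozov resolution of the closure of the complex orbit $\mathcal O$ of $e$. It is proper and an isomorphism over $\mathcal O$. So $R/R'$ is a finitely generated graded $R'$-module supported on $\overline{\mathcal O}\setminus\mathcal O$. This set has dimension at most $d-2$, where $d=\dim\mathcal O$, because the finitely many nilpotent orbits have even dimension.

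Let $\A_n$ be the image of $\U_n(\g)$, and let $\A^{(n)}\supseteq\A_n$ be the space of elements of $\A$ of order at most $n$. Then
\begin{equation}\label{eq:count}
\dim\A^{(n)}/\A_n\le\sum_{m\le n}\dim R_m/R_m'=O(n^{d-2}),
\end{equation}
whereas $\A_n\cap\A^{(n-1)}$ has codimension $\dim R_n'$ in $\A_n$, which grows like $n^{d-1}$.

Now suppose that $\sum_ja_j^*a_j=0$, where $a_1\neq0$ has the largest order $k$ among the $a_j$. By \eqref{eq:count}, the elements $u\in\A_n$ with $a_ju\in\A_{n+k}$ for all $j$ form a subspace of codimension $O(n^{d-2})$. For large $n$ it thus contains an element $u$ of order exactly $n$. Lift $a_ju$ to $b_j\in\U_{n+k}(\g)$, and let $\beta_j\in R'_{n+k}$ be its symbol. Then $\beta_1\neq0$ because $R$ is a domain. But $\sum_jb_j^*b_j\in I_\lambda$, and the symbol of order $2(n+k)$ of this element equals $\sum_j|\beta_j|^2$ on the real cotangent bundle, which is Zariski dense in $T^*Y$. So $\beta_1=0$, a contradiction.
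\end{proof}

Since the simply connected group may have infinite center, we prove the next statement directly.

\begin{proposition}\label{prop:nonunitary}
For all sufficiently large $t$ outside a countable set, no irreducible unitary representation of $\g$ has the infinitesimal character $\Lambda_t\coloneqq t\nu+\rho_{\lie m}$.
\end{proposition}
\begin{proof}
Extend a Cartan subalgebra $\lie t$ of $\lie k$ to one of $\g$. Let $E$ be the real span of its roots and $W$ the Weyl group. We transport $\nu$ and $\rho_{\lie m}$ to $E$ by an inner automorphism of $\g_\CC$. Let $E_{\lie t}\subseteq E$ be the fixed space of the Cartan involution, identified with $\I\lie t^*$, and let $E_c\subseteq E_{\lie t}$ be the span of the roots of $\lie k$. Both are spanned by rational vectors. If $\lie k$ is semisimple, then $E_c=E_{\lie t}$; otherwise $E_c$ is a hyperplane in $E_{\lie t}=E$. Fix positive roots for $\lie k$, with half sum $\rho_c$. We discard the countably many $t$ for which $t\langle w\nu,y\rangle\in\QQ\setminus\{0\}$ for some $w\in W$ and some rational $y\in E$.

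Suppose that such representations exist for a sequence of remaining values $t\to\infty$. By Harish-Chandra \cite{HC}, their $\lie k$-finite vectors form irreducible $\g$-modules $X_t$ with finite $\lie k$-multiplicities. The $\lie t$-weights of $X_t$ lie in one coset of a lattice. So we can choose a $\lie k$-type of $X_t$ with highest weight $\eta_t-\rho_c$ such that $|\eta_t|$ is minimal. The Casimir element of $\g$ is the sum of that of $\lie k$ and of squares of elements of $\lie p$, which are negative operators. This gives
\begin{equation}\label{eq:casimir}
|\eta_t|\geq t|\nu|-O(1).
\end{equation}
After passing to a subsequence, $\eta_t/|\eta_t|$ converges to a $\lie k$-dominant unit vector $x\in E_{\lie t}$. Let $\lie l\oplus\lie u$ be the parabolic subalgebra of $\g_\CC$ given by the roots $\alpha$ with $\langle\alpha,x\rangle=0$ and $\langle\alpha,x\rangle>0$, respectively. Write $\lie u=\lie u_{\lie k}\oplus\lie u_{\lie p}$ according to the Cartan decomposition, and let $\beta_0$ be the sum of the $\lie t$-weights of $\lie u_{\lie p}$.

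We claim that for large $t$, the $(\lie l\cap\lie k_\CC)$-type with highest weight $\eta_t-\rho_c-\beta_0$ occurs in $H^\bullet(\lie u,X_t)$. Filter the cochain complex first by the degree and then by the $x$-weight in $\bigwedge\lie u_{\lie p}^*$. This gives a finite $(\lie l\cap\lie k_\CC)$-equivariant spectral sequence that starts with
\[
H^\bullet(\lie u_{\lie k},X_t)\otimes\textstyle\bigwedge^\bullet\lie u_{\lie p}^* ,
\]
compare \cite[Ch.~5]{Vogan}. Our type occurs in $H^0\otimes\bigwedge^{\mathrm{top}}$. By Kostant's theorem \cite{KostantBW}, the highest weights of $H^q(\lie u_{\lie k},X_t)$ have the form $v\eta'-\rho_c$, where $\eta'-\rho_c$ is the highest weight of a $\lie k$-type of $X_t$ and $v$ is an element of length $q$ of the Weyl group of $\lie k$. A highest weight of a tensor product is a highest weight of the first factor plus a weight of the second. So an occurrence of our type in $H^q\otimes\bigwedge^p$ yields
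\[
v\eta'=\eta_t-\beta,\qquad\text{with $\beta$ a sum of $\dim\lie u_{\lie p}-p$ weights of $\lie u_{\lie p}$.}
\]
If this sum is not empty, then $\langle\beta,x\rangle>0$, hence $\langle\beta,\eta_t\rangle\to\infty$ and $|\eta'|<|\eta_t|$ for large $t$, contrary to minimality. So $p=\dim\lie u_{\lie p}$, and $v=1$ because $\eta'$ and $\eta_t$ are dominant and regular. Our type thus occurs in a single degree, and the claim follows.

Let $E_x\ni x$ be the space of vectors in $E_{\lie t}$ orthogonal to all roots of $\lie l$. It is spanned by rational vectors. By the Casselman--Osborne theorem \cite{CO}, the weights of the center of $\lie l$ on $H^\bullet(\lie u,X_t)$ are restrictions of $w\Lambda_t-\rho(\lie u)$ with $w\in W$, where $\rho(\lie u)$ is the half sum of the roots of $\lie u$. Along a subsequence there are therefore a fixed $w\in W$ and a fixed rational vector $\gamma$ with
\begin{equation}\label{eq:CO}
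t\langle w\nu,y\rangle=\langle\eta_t+\gamma,y\rangle\qquad\text{for all }y\in E_x .
\end{equation}
For $y=x$, \eqref{eq:casimir} and \eqref{eq:CO} give $\langle w\nu,x\rangle\geq|\nu|$, so $w\nu=|\nu|\,x$. For rational $y\in E_x\cap E_c$, the right-hand side of \eqref{eq:CO} is rational, because $\eta_t$ is integral on the coroots of $\lie k$. By the choice of $t$ it vanishes. Thus
\begin{equation}\label{eq:perp}
x\perp E_x\cap E_c .
\end{equation}
If $\lie k$ is semisimple, then $x\in E_x\cap E_c$, a contradiction. Otherwise $E_x\cap E_c$ has codimension at most $1$ in $E_x$, and $x$ spans its orthogonal complement in $E_x$. So $x$ and $\nu$ are multiples of rational vectors, which we have excluded if $\dim\lie a\geq2$.

Only $\g=\su(n,1)$ with $n\geq2$ remains. Here $E$ consists of the vectors in $\RR^{n+1}$ with coordinate sum $0$, and $E_c$ of those whose last coordinate vanishes. The vector $\nu$ is a multiple of a root, so $x$ is a multiple of some $\epsilon_a-\epsilon_b$. Then $E_x$ is spanned by $x$ and the vector $y_0\perp x$ with entries $1-n$ at positions $a,b$ and $2$ elsewhere. As $E_x\cap E_c\neq\{0\}$, \eqref{eq:perp} forces $y_0\in E_c$. But no entry of $y_0$ is zero.
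\end{proof}

Propositions~\ref{prop:principal} and \ref{prop:nonunitary} together prove the noncompact case of Theorem~\ref{thm:semisimple}.

\section{Integer spin in the radical}\label{sec:spin}

\begin{theorem}\label{thm:spin}
Assume that a Levi factor of $\g$ has an ideal $\lie k\cong\su(2)$, and that a positive integer spin of $\lie k$ occurs in the complexification of the radical $\lie r$. Then the real Nullstellensatz does not hold for $\g$.
\end{theorem}

The model is $\su(2)\ltimes\RR^3$, with angular momentum $L$ and momentum $P$. The relations $P\cdot P=1$ and $L\cdot P=\kappa$ can be realized on a small piece of the sphere for every real $\kappa$, but in a unitary representation only for $2\kappa\in\ZZ$. In general we have no such explicit relation and use a countability argument. We keep the assumptions of the theorem until the end of the section.

The real Nullstellensatz passes from a Lie algebra to its quotients. Choose a descending chain of ideals of $\g$ from $\lie r$ to $\{0\}$ whose successive quotients are irreducible $\g$-modules, and divide by the term that follows the first quotient containing a positive integer spin. So we may assume that $V\subseteq\lie r$ is a minimal ideal of $\g$ that contains a positive integer spin, while $\lie r/V$ contains none.

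The nilpotent ideal $\n\coloneqq[\g,\lie r]$ acts trivially on every finite-dimensional irreducible $\g$-module, in particular on $V$. If $\lie c$ is the centralizer of $\lie k$, then $\g=\lie k+\lie c+\n$. So the $\lie k$-isotypic components of $V$ are ideals, and $V$ is isotypic. It follows that $V$ is central in $\n$ and is the sum of all submodules of $\n$ of positive integer spin. We extend linear forms on $V$ to $\n$ by zero on the other isotypic components.

Let $K=\mathrm{SU}(2)$ and $N$ be the simply connected groups of $\lie k$ and $\n$. As the spin is a positive integer, there is $\xi\in V^*$ whose stabilizer in $\lie k$ is the Lie algebra $\lie t=\RR h$ of a circle $T$. Put
\[
\h\coloneqq\lie t\ltimes\n\qquad\text{and}\qquad\lie b\coloneqq\lie k\ltimes\n .
\]
Then $\lie b$ is an ideal of $\g$. Let $\Gamma$ be the complex algebraic group of automorphisms of $\lie b_\CC$ that preserve $\lie k_\CC$. It is defined over $\RR$, it preserves the isotypic components of $\n_\CC$, and its Lie algebra contains $\ad(\lie k+\lie c)$. Let $O\coloneqq\Gamma\xi\subseteq V_\CC^*$, and let $\Gamma_\xi^\circ$ be the identity component of the stabilizer of $\xi$. As before we view $\U(V)$ as the algebra of polynomials on $V_\CC^*$, and we write $\lie m_\eta$ for the maximal ideal of a point $\eta$. The automorphisms \eqref{eq:theta} that occur in this section are trivial, since $\n$ and the Lie algebras of circles act with trace zero.

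We use the following classical facts. Kirillov's irreducible representation $\rho_\xi$ of $N$ depends on $\xi$ equivariantly under automorphisms, and $V$ acts in it by $\I\xi$. For every irreducible unitary $\rho$, the algebra $\U(\n)/\ker\D\rho$ is a Weyl algebra, and $\ker\D\rho$ determines $\rho$ up to equivalence, see \cite{Kirillov,DixNil,Ped}. If a circle $T'$ acts on $N$ and fixes the class of $\rho$, then $\rho$ extends to $T'\ltimes N$, and the irreducible representations of $T'\ltimes N$ that restrict to multiples of $\rho$ are the twists of one extension by the characters of $T'$, see \cite{Mackey}. Together with Lemma~\ref{lem:kernels} this gives:
\begin{equation}\label{eq:countable}
\begin{gathered}
\text{For a maximal ideal $P$ of $\U(\n)$, only countably many irreducible}\\
\text{unitary representations of $T'\ltimes N$ annihilate $P$.}
\end{gathered}
\end{equation}

Let $\sigma_0$ be an extension of $\rho_\xi$ to $T\ltimes N$. For $\kappa\in\RR$, let $\sigma_\kappa$ be the unitary representation of the Lie algebra $\h$ obtained by twisting $\sigma_0$ with the character $h\mapsto\I\kappa$. We normalize $h$ so that the characters of $T$ correspond to $\kappa\in\ZZ$. Put $J_\kappa\coloneqq\ker\D\sigma_\kappa$ and $P\coloneqq\ker\D\rho_\xi$.

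\begin{lemma}\label{lem:Jkappa}
The ideals $J_\kappa$ of $\U(\h)$ are maximal, pairwise distinct, and invariant under $\Gamma_\xi^\circ$.
\end{lemma}
\begin{proof}
Derivations of Weyl algebras are inner. So there is $w\in\U(\n)$ such that $h-w$ commutes with $\U(\n)$ modulo $P$. Then $h-w$ is central modulo $J_0$, and by Lemma~\ref{lem:kernels} we may adjust $w$ by a scalar so that $h-w\in J_0$. Thus $h-w-\I\kappa\in J_\kappa$, and $\U(\h)/J_\kappa\cong\U(\n)/P$ is simple. This proves the first two claims.

The connected group $\Gamma_\xi^\circ$ normalizes $\lie t_\CC$ and hence fixes $h$. A real element $\gamma$ of it transforms $\sigma_0$ into another extension of $\rho_\xi$ to $T\ltimes N$, up to equivalence, and it commutes with twisting. So there is $m(\gamma)\in\ZZ$ with $\gamma(J_\kappa)=J_{\kappa+m(\gamma)}$ for all $\kappa$. The homomorphism $m$ vanishes on real one-parameter subgroups, because these are divisible. Hence $J_\kappa$ is invariant under the Lie algebra of $\Gamma_\xi^\circ$.
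\end{proof}

For fixed $\kappa$ we define the right ideals
\[
R_\eta\coloneqq\bigcap_{\gamma\in\Gamma,\ \gamma\xi=\eta}\gamma(J_\kappa)\,\U(\lie b)\quad\text{for }\eta\in O,\qquad\text{and}\qquad I_\kappa\coloneqq\bigcap_{\eta\in O}R_\eta .
\]
Note that $\lie m_\eta\subseteq R_\eta$ and $\gamma(R_\eta)=R_{\gamma\eta}$. The space $I_\kappa$ is invariant under $\Gamma$ and under $\ad\n$, hence under $\ad\g$.

\begin{lemma}\label{lem:bundle}
$R_\eta=I_\kappa+\lie m_\eta\,\U(\lie b)$ for all $\eta\in O$.
\end{lemma}
\begin{proof}
The left $\U(V)$-module $M_d\coloneqq\U(V)\,\U_d(\lie b)$ is free of finite rank and carries a compatible rational action of $\Gamma$. So it is the module of sections of an equivariant algebraic vector bundle on $V_\CC^*$, with fibers $M_d/\lie m_\zeta M_d$. The subspaces $(R_\zeta\cap M_d)/\lie m_\zeta M_d$ for $\zeta\in O$ are permuted transitively by $\Gamma$ and thus form an algebraic subbundle over $O$.

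Let $u\in R_\eta\cap M_d$. Choose a polynomial $q$ that vanishes on the closed set $\overline O\setminus O$ and fulfills $q(\eta)=1$. Then $O_q\coloneqq\{\,\zeta\in O\mid q(\zeta)\neq0\,\}$ is affine, so the value of $u$ at $\eta$ extends to a section of the subbundle over $O_q$. After multiplication by a high power of $q$, this section is the restriction of an element $u'\in M_d$ that vanishes wherever $q$ does. Then $u'\in I_\kappa$ and $u-u'\in\lie m_\eta M_d$. The other inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
The set $O\cap V^*$ of real points is a finite union of orbits of $\Gamma(\RR)$, see \cite{BHC}. Let $\Xi$ be a set of representatives. The set of $\gamma\in\Gamma$ with $\gamma\xi\in\Xi$ is a finite union of cosets $\gamma\Gamma_\xi^\circ$. For such $\gamma$ and $\eta=\gamma\xi$, the connected stabilizer of $\eta$ in $K$ is a circle $T_\eta$, and $\gamma(\h_\CC)$ is the complexified Lie algebra of $T_\eta\ltimes N$. The ideals $\gamma(J_\kappa)$ depend only on the coset of $\gamma$, are distinct for distinct $\kappa$, and contain the maximal ideal $\gamma(P)$ of $\U(\n)$. By \eqref{eq:countable} we can therefore fix $\kappa\in\RR$ such that, whenever $\eta=\gamma\xi\in\Xi$,
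\begin{equation}\label{eq:kappa}
\text{$\gamma(J_\kappa)$ is not the kernel of an irreducible unitary representation of $T_\eta\ltimes N$.}
\end{equation}

The subgroup $TN$ of the simply connected group of $\g$ is closed, so $I\coloneqq\Ind_\h^\g J_\kappa$ is a real ideal of $\U(\g)$ by Proposition~\ref{prop:ind}. It contains the $\ad\g$-invariant space $I_\kappa$. Choose $p\in\U(V)$ that vanishes on $\overline O\setminus O$ and fulfills $p(\xi)=1$. Then $p-1\in J_\kappa$, so $p\notin I$.

Suppose that some unitary representation of $\g$ annihilates $I$ but not $p$. By Lemma~\ref{lem:kernels}, some irreducible unitary representation $\pi$ of $K\ltimes N$ then annihilates $I_\kappa$ but not $p$. The orbits of $K\ltimes N$ in $V^*$ are compact. By Mackey's theorem \cite{Mackey}, $\pi$ is thus induced from a representation $\sigma$ of the stabilizer of some $\eta\in V^*$, where $J\coloneqq\ker\D\sigma$ contains $\lie m_\eta$. The polynomials annihilated by $\pi$ are those that vanish on $K\eta$. They include all polynomials that vanish on $O$, but not $p$. Hence $\eta\in O$. After transforming $\pi$ by an element of $\Gamma(\RR)$, which preserves $I_\kappa$, we may assume that $\eta\in\Xi$.

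By Proposition~\ref{prop:ind}, $I_\kappa\subseteq J\,\U(\lie b)$, and Lemma~\ref{lem:bundle} gives $R_\eta\subseteq J\,\U(\lie b)$. By uniqueness of the expansion \eqref{eq:expansion}, $J$ contains the finite intersection $\bigcap_{\gamma\xi=\eta}\gamma(J_\kappa)$. By Lemma~\ref{lem:kernels}, so does the kernel of some irreducible unitary representation of $T_\eta\ltimes N$. This kernel is prime, so it equals one of the maximal ideals $\gamma(J_\kappa)$. This contradicts \eqref{eq:kappa}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The positive part is contained in the following statement over general fields.

\begin{proposition}\label{prop:realizable}
Let $\g$ be a tame Lie algebra over a formally real field $F\supseteq\RR$. Then every real ideal $I$ of $\U(\g)$ is realizable.
\end{proposition}
\begin{proof}
We use induction on $\dim_F\g$, for all $F$ at once. Every real ideal of a Noetherian $^*$-algebra is a finite intersection of real prime ideals \cite[Thm.~28]{SS}. So let $I$ be prime. Localize $\U(\g)/I$ at its nonzero central elements as in \cite[Sec.~5]{SS}. Clearing denominators shows that the result is prime and formally real. Its center is $F'(\I)$, where the field $F'\supseteq F$ of hermitian central elements is formally real. It is the quotient of $\U(F'\otimes_F\g)$ by an ideal $I'$ with $I'\cap\U(\g)=I$. Replacing $I$ by $I'$, we may assume that $\U(\g)/I$ has center $F(\I)$. If $\g\cap I\neq\{0\}$, we apply the induction hypothesis to $\g/(\g\cap I)$ and pull the representations back. Otherwise the assumptions of Section~\ref{sec:reduction} are fulfilled.

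By Proposition~\ref{prop:abelian} we may assume that all abelian ideals are central. We conclude with a standard alternative, compare \cite[Sec.~4.6]{Dix}. Let $\n$ be the largest nilpotent ideal of $\g$. If $\n$ is abelian, then $[\g,\lie r]\subseteq\n$ is central, so the radical $\lie r$ is nilpotent and equals $\n$. Then $\g$ is reductive and Proposition~\ref{prop:reductive} applies. If $\n$ is not abelian, then its center is a nonzero abelian ideal of $\g$ and thus equals the center $Fz$ of $\g$. Moreover, $\n$ is $2$-step nilpotent, since otherwise the second to last nonzero term of its lower central series would be a noncentral abelian ideal. So $\n$ is a Heisenberg algebra and Proposition~\ref{prop:heisenberg} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\g$ be tame, $I$ a real ideal of $\U(\g)$, and $a\notin I$. The only specialization of $\RR$ is the identity. Proposition~\ref{prop:realizable}, applied to a finite generating set of $I$, gives a unitary representation of $\g$ that annihilates $I$ but not $a$. By Lemma~\ref{lem:kernels} there also is an irreducible one. So the real Nullstellensatz holds for $\g$.

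Conversely, assume that it holds for $\g$, and hence for all quotients of $\g$. Every ideal of a Levi factor is isomorphic to such a quotient. By Theorem~\ref{thm:semisimple}, all noncompact simple ideals of the Levi factor are isomorphic to $\sll_2(\RR)$, and the sum of the compact ones is $\{0\}$ or $\su(2)$. In the latter case, Theorem~\ref{thm:spin} excludes positive integer spins in the radical. So $\g$ is tame.
\end{proof}

The first assertion of the corollary in the introduction follows by taking direct sums of representations, see \cite[Prop.~5]{SS}. The second follows from Theorem~\ref{thm:main} and part~\ref{it:support} of Lemma~\ref{lem:kernels}.

\section{The real universal enveloping algebra}\label{sec:realuniv}

Let $\U_\RR(\g)\subseteq\U(\g)$ be the universal enveloping algebra of $\g$ over $\RR$. The involution restricts to its antipode, and real ideals of $\U_\RR(\g)$ are defined by the same condition as before. Write $u\mapsto\overline u$ for the conjugation of $\U(\g)$ that fixes $\U_\RR(\g)$. Complexification and intersection with $\U_\RR(\g)$ both preserve real ideals, but only the ideals that are stable under conjugation are complexifications \cite[Lemma~35]{SS}. So the real Nullstellensatz for $\U_\RR(\g)$, proven for nilpotent $\g$ in \cite[Thm.~36]{SS}, is a priori the weaker statement. It holds for the same Lie algebras nevertheless:

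\begin{theorem}
A real Lie algebra $\g$ is tame if and only if every real ideal of $\U_\RR(\g)$ is an intersection of ideals $\U_\RR(\g)\cap\ker\D\pi$ with irreducible unitary representations $\pi$ of $\g$.
\end{theorem}
\begin{proof}
If $\g$ is tame, apply Theorem~\ref{thm:main} to the complexification of the given ideal and intersect with $\U_\RR(\g)$.

Conversely, assume the stated property and let $I$ be a real prime ideal of $\U(\g)$. Let $I_1\supseteq I$ be the intersection of all kernels of irreducible unitary representations that contain $I$. Applying the assumption to $I\cap\U_\RR(\g)$ and complexifying gives
\[
I\cap\overline I=\bigcap\nolimits_\pi\bigl(\ker\D\pi\cap\ker\D\overline\pi\bigr)
\]
for some set of irreducible $\pi$, where $\overline\pi$ is the conjugate representation. Each kernel on the right is prime. So it contains $I$ or $\overline I$, and hence $I_1$ or $\overline{I_1}$. Thus $I_1\cap\overline{I_1}\subseteq I$, and $I_1\subseteq I$ or $\overline{I_1}\subseteq I$ because $I$ is prime. In the second case, $I_1\subseteq\overline I\subseteq\overline{I_1}\subseteq I$ as well. So $I=I_1$. By \cite[Thm.~28]{SS} the real Nullstellensatz holds for $\g$, and $\g$ is tame by Theorem~\ref{thm:main}.
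\end{proof}

\end{document}
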